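\documentclass[aps,pre,onecolumn,amsmath,amssymb,showkeys]{revtex4-2}

\DeclareMathOperator{\sech}{sech}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\A}{\mathcal{A}}
\newcommand{\T}{\mathcal{T}}

\begin{document}

\title{On the Summation of the Long-Wavelength Series for Kinks in Discrete Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We carry the long-wavelength expansion of kinks to all orders for the $\phi^4$ and sine-Gordon chains and for the discrete series-connected Josephson transmission line. The optimally truncated series satisfies the lattice equations up to an exponentially small error with an explicit exponent. For the Josephson line we prove that the series is Borel summable and that its sum is the exact travelling kink. For the sinusoidal current--phase relation the series diverges, yet its sum, continued analytically, gives the kink at every amplitude below the critical current.
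\end{abstract}

\keywords{discrete systems, kinks, Josephson transmission line, Borel summation}

\maketitle

\section{Introduction}

A kink in a lattice is a wave that takes the system from one uniform state to another. When it is much wider than the lattice period, its profile is usually found by replacing finite differences with derivatives, after which the discreteness is restored term by term. Successive terms contain derivatives of ever higher order. It is therefore not evident that the series converges, or that it determines a solution of the lattice equations.

For the sine-Gordon chain, Ishimori and Munakata obtained the first correction to the continuum profile \cite{ishimori}, and Peyrard and Kruskal showed numerically how a moving kink loses energy to radiation \cite{kruskal}. Oxtoby, Pelinovsky, and Barashenkov studied this radiation in $\phi^4$ chains by asymptotics beyond all orders \cite{oxtoby}. For static kinks the exponentially small effects are those of separatrix splitting, which Fontich and Sim\'o bounded \cite{fontich} and Gelfreich determined for the standard map \cite{gelfreich}. In such Klein--Gordon (KG) chains the series can be expected to give only an approximate travelling wave.

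The series-connected Josephson transmission line (JTL) is different, because its kinks are faster than all linear waves on their background. Kogan found them in the quasi-continuum approximation \cite{kogan2}. The line is a Fermi--Pasta--Ulam--Tsingou (FPUT) lattice, and for such lattices Iooss proved the existence of weak kinks \cite{iooss}, while Herrmann and Rademacher proved existence at finite amplitude \cite{herrmann}. Norton and Wayne justified the leading-order modified Korteweg--de Vries description of kink-like solutions over long times \cite{norton}, and Vainchtein and Truskinovsky computed the kinks numerically \cite{anna}. The leading-order theory of FPUT solitons is due to Friesecke and Pego \cite{friesecke}; Gallone, Ponno, and Rink treated unidirectional waves to third order \cite{gallone}. The expansions in these works stop at a finite order.

The work closest to ours is Kogan's recent calculation of the next-to-leading-order (NLO) profiles in the $\phi^4$ chain, the sine-Gordon chain, and the JTL \cite{kogan}. It is based on a first integral containing the pseudo-Schwarzian derivative and on a nonlinear change of the travelling coordinate, and it gives no error estimate. We adopt both devices and extend the calculation to all orders, with factorial bounds and exponentially small errors (Theorems \ref{thKG} and \ref{thJ}). Our main result is that for the JTL the Borel sum of the series is the exact kink (Theorem \ref{thJ}). For the sinusoidal Josephson relation we also prove that the series diverges (Theorem \ref{thD}) and that it nevertheless determines the kink at all subcritical amplitudes (Theorem \ref{thA}). We know of no earlier summability theorem for a travelling wave in an FPUT lattice.

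Several of our tools are known. Contraction in exponentially weighted norms comes from centre-manifold theory, in the nonlocal form of Faye and Scheel \cite{faye}. First integrals of convolution equations were studied by Bakker and Scheel \cite{bakker}, and exponentially accurate invariant manifolds by Iooss and Lombardi \cite{lombardi}. The use of the Borel transform near a complex singularity of a wave follows Pomeau, Ramani, and Grammaticos \cite{pomeau}. Summability is deduced from Nevanlinna's theorem \cite{sokal}. The essential new step is to construct the kink for complex amplitudes that are almost imaginary, when a long row of poles of the continuum profile lies along the real axis.

\section{The Kinks in Nonlinear Klein--Gordon Chains}
\label{kg}

A KG chain with period $h$ and on-site potential $\Pi$ obeys
\begin{equation}
\label{chain}
\ddot\phi_n-h^{-2}D_2(\phi_n)=-\Pi'(\phi_n),\qquad D_2(\phi_n):=\phi_{n+1}-2\phi_n+\phi_{n-1}.
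\end{equation}
We fix a velocity $0\le U<1$ and put $\phi_n=u(x)$ with $x=Ut/h-n$. Equation (\ref{chain}) becomes
\begin{equation}
\label{tw}
\A(\partial_x)u=V'(u),\qquad \A(p)=p^2+\sum_{m\ge2}A_mp^{2m},
\end{equation}
where
\begin{equation}
\A(p)=\frac{2\cosh p-2-U^2p^2}{1-U^2},\qquad A_m=\frac{2}{(2m)!\,(1-U^2)},\qquad
V=\epsilon^2\Pi,\qquad \epsilon=\frac{h}{\sqrt{1-U^2}}.
\end{equation}
The small parameter $\epsilon$ is the inverse width of the kink in lattice units.

Let $u=\Phi(\epsilon x)$ be the continuum kink. As in Ref.~\cite{kogan}, we keep its functional form and deform its argument:
\begin{equation}
\label{ansatz}
u=\Phi(\theta),\qquad \frac{d\theta}{dx}=\epsilon(1+w).
\end{equation}
We write $T=\tanh\theta$, $S=\sech^2\theta$, and $W=\epsilon\Phi'(\theta)$. In all the models below $W$ is proportional to $\sech^\nu\theta$, with $\nu=1$ or $2$. We define $\sigma$ by
\begin{equation}
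\label{sigma}
2V(u)=W^2(1+\sigma).
\end{equation}
It vanishes for the KG chains, but will be needed for the JTL.

The product $u'u^{(2m)}$ is the derivative of $(u')^2\mathcal S_m$, where
\begin{equation}
\mathcal S_m:=\frac{1}{(u')^2}\left[\sum_{l=1}^{m-1}(-1)^{l-1}u^{(l)}u^{(2m-l)}+\frac{(-1)^{m-1}}{2}\big(u^{(m)}\big)^2\right].
\end{equation}
The first of these expressions, $\mathcal S_2$, is the pseudo-Schwarzian derivative of Ref.~\cite{kogan}. The first integral of Equation (\ref{tw}) for a kink is thus
\begin{equation}
\label{first}
(1+w)^2\Big[1+2\sum_{m\ge2}A_m\mathcal S_m\Big]=1+\sigma .
\end{equation}
Appendix \ref{psd} shows that Equation (\ref{first}) has a unique formal solution
\begin{equation}
\label{series}
w=\sum_{j\ge1}\epsilon^{2j}P_j(T),
\end{equation}
in which $P_j$ is an even polynomial of degree at most $2j$. Each $P_j$ follows from the preceding ones by differentiation and multiplication. We define the $N$th approximation by
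\begin{equation}
\label{trunc}
u_N=\Phi(\theta_N),\qquad
\frac{d\theta_N}{dx}=\epsilon\Big[1+\sum_{j=1}^N\epsilon^{2j}P_j(\tanh\theta_N)\Big],\qquad \theta_N(0)=0 .
\end{equation}

\subsection{$\phi^4$ Chain}

Here $\Pi=(1-\phi^2)^2/2$, $\Phi=\tanh\theta$, and $\nu=2$. The first two polynomials are
\begin{subequations}
\begin{align}
P_1&=A_2(4S-2),\\
P_2&=A_2^2\,(14-104S+112S^2)-A_3\,(8-80S+90S^2).
\end{align}
\end{subequations}

\subsection{Sine-Gordon Chain}

Here $\Pi=1-\cos\phi$, $\Phi=4\tan^{-1}e^\theta$, and $\nu=1$. We obtain
\begin{subequations}
\begin{align}
P_1&=\tfrac12A_2(3S-1),\\
P_2&=\tfrac18A_2^2\,(7-138S+183S^2)-\tfrac12A_3\,(1-30S+40S^2).
\end{align}
\end{subequations}
In both chains $P_1$ reproduces the first-order correction of Ref.~\cite{kogan}, whose parameter is $\alpha^2=2A_2\epsilon^2$. For the sine-Gordon chain this correction goes back to Ref.~\cite{ishimori}.

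\subsection{Optimal Truncation}

Let $k_*$ be the smallest positive root of $2\sin(k/2)=Uk$. To leading order in $h$, it is the wave number of the longest lattice wave in resonance with the kink. From now on $C$ denotes constants that may depend on the model, on $U$, and on the exponents $b,b'$, but not on $\epsilon$, $x$, or the order of the expansion.

\begin{theorem}
\label{thKG}
For the $\phi^4$ and sine-Gordon chains, let $0<b'<b<\pi k_*/2$. Then
\begin{equation}
\label{gevrey}
|P_j(T)|\le C\,(2j)!\,b^{-2j},\qquad -1\le T\le1 .
\end{equation}
For small $\epsilon$ and $N=\lfloor b/(2\epsilon)\rfloor$,
\begin{equation}
\label{resid}
\big|\A(\partial_x)u_N-V'(u_N)\big|\le Ce^{-b/\epsilon}\sech^\nu\theta_N(x),\qquad x\in\mathbb R .
\end{equation}
There is $c'>0$ such that the solution of Equation (\ref{chain}) with the initial positions and velocities of $u_N(Ut/h-n)$ differs from this wave by at most $Ce^{-b'/\epsilon}$, at all sites, for $|t|\le c'/\epsilon$.
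\end{theorem}

The proof is given in Appendices \ref{exact} and \ref{bounds}. The limiting value $\exp[-\pi k_*/(2\epsilon)]$ is the exponential factor in the Fourier component of the continuum kink at $k_*$. Thus the series remains accurate down to the scale on which radiation is expected. For $U=0$ this factor is $e^{-\pi^2/h}$, as in separatrix splitting \cite{fontich,gelfreich}.

\section{Kinks in a Discrete Series-Connected Josephson Transmission Line}

In the dimensionless units of Ref.~\cite{kogan}, the phases $\varphi_n$ and currents $I_n$ of the junctions satisfy
\begin{equation}
\ddot\varphi_n=D_2(I_n),\qquad \varphi_n=\varphi(I_n).
\end{equation}
We assume that $\varphi(I)$ is odd and real-analytic near zero, with $\varphi'(0)=1$ and $\varphi'''(0)>0$. After multiplying $I$ and $\varphi$ by $\sqrt{\varphi'''(0)}$, we have $\varphi(I)=I+I^3/6+\dots$. The sinusoidal relation $I=\sin\varphi$ is already of this form.

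Consider a wave $I_n=I(x)$, $x=Ut-n$, which is odd and has the limits $\pm\epsilon$ at $x\to\pm\infty$. The expansion parameter $\epsilon$ is now the amplitude. Two integrations give
\begin{equation}
\label{jtl}
U^2\varphi(I)=\Lambda*I,\qquad \Lambda(y):=\max(1-|y|,0),\qquad U^2=\epsilon/\varphi(\epsilon),
\end{equation}
where the asterisk denotes convolution. No truncation has been made. Equation (\ref{jtl}) is Equation (\ref{tw}) for $u=I$, with
\begin{equation}
\label{jsym}
\A(p)=12\left[\frac{\sinh^2(p/2)}{(p/2)^2}-1\right]=p^2+\frac{p^4}{30}+\frac{p^6}{1680}+\dots,\qquad
V(I)=12\int_\epsilon^I\big[U^2\varphi(y)-y\big]dy .
\end{equation}

\subsection{Weak Kinks}

We take $\Phi=\epsilon\tanh\theta$, so that $W=\epsilon^2-I^2$ and $\nu=2$. The function $V$ is analytic and even in both $I$ and $\epsilon$, has double zeros at $I=\pm\epsilon$, and begins with $(\epsilon^2-I^2)^2/2$. Hence $\sigma$ is a convergent series in $I^2$ and $\epsilon^2$ without a constant term, and Equations (\ref{first})--(\ref{trunc}) apply. For $I=\sin\varphi$,
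\begin{equation}
\label{sigsin}
\sigma=\epsilon^2\left(\frac{11}{15}-\frac{3S}{10}\right)+\epsilon^4\left(\frac{191}{315}-\frac{17S}{35}+\frac{15S^2}{112}\right)+\dots,
\end{equation}
and we find
\begin{equation}
P_1=\frac{3}{10}-\frac{S}{60},\qquad
P_2=\frac{437}{2520}-\frac{241S}{12600}-\frac{43S^2}{12600}.
\end{equation}
The polynomial $P_1$ agrees with the general NLO formula of Ref.~\cite{kogan}. (In the special case $I=\sin\varphi$ printed there, $I_1^3/60$ should read $I_1^2/60$.)

The same formal solution can be ordered in powers of $\epsilon$ at fixed $x$:
\begin{equation}
\label{fixed}
I\sim\sum_{j\ge1}\epsilon^{2j}Q_j(x).
\end{equation}
Here $Q_j$ is an odd polynomial of degree at most $2j-1$, determined by $P_1,\dots,P_{j-1}$. For $I=\sin\varphi$,
\begin{equation}
Q_1=x,\qquad Q_2=\frac{17x}{60}-\frac{x^3}{3},\qquad Q_3=\frac{1901x}{12600}-\frac{5x^3}{18}+\frac{2x^5}{15}.
\end{equation}

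Let $\eta_*$ be the least value of $|\mathrm{Re}\,p|$ among the nonzero roots of the symbol $\A(p)$ in Equation (\ref{jsym}). It is positive, because there are no such roots on the imaginary axis and $\A\to-12$ at infinity in every vertical strip. The roots are $p=2iz$ with $\sin z=\pm z$, and the relevant one is $z\approx4.2124+2.2507i$ \cite{robbins}. We put
\begin{equation}
b_*:=\pi\eta_*/2\approx7.07 .
\end{equation}

\begin{theorem}
\label{thJ}
Let $0<b<b_*$. There is $R>0$ such that for $0<\epsilon<1/R$ Equation (\ref{jtl}) has an odd increasing solution $I(x;\epsilon)=\epsilon\tanh\theta(x)$, with limits $\pm\epsilon$, which has the following properties.

(i) The bound (\ref{gevrey}) holds, and for all $N\ge0$ and all real $x$
\begin{equation}
\label{remain}
\Big|\frac1\epsilon\frac{d\theta}{dx}-1-\sum_{j=1}^N\epsilon^{2j}P_j(\tanh\theta)\Big|\le C\,(2N+2)!\,(\epsilon/b)^{2N+2}.
\end{equation}

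(ii) For $N=\lfloor b/(2\epsilon)\rfloor$ we have $\sup_x|I(x;\epsilon)-\epsilon\tanh\theta_N(x)|\le Ce^{-b/\epsilon}$.

(iii) For every real $x$ the series
\begin{equation}
B(x,s):=\sum_{j\ge1}\frac{Q_j(x)}{(2j)!}\,s^{2j}
\end{equation}
converges for $|s|<b_*$ and continues analytically to the strip $|\mathrm{Im}\,s|<b_*$, and
\begin{equation}
\label{borel}
I(x;\epsilon)=\frac1\epsilon\int_0^\infty e^{-s/\epsilon}B(x,s)\,ds .
\end{equation}
\end{theorem}

The proof is completed in Appendix \ref{complex}. Equation (\ref{borel}) is an equality on the whole line, with $R$ independent of $x$. No nonperturbative term has to be added to it.

\subsection{Divergence of the Series}

The Borel summation cannot be replaced by ordinary summation.

\begin{theorem}
\label{thD}
For $I=\sin\varphi$, the series (\ref{series}) has zero radius of convergence in $\epsilon$ for almost every $T\in(-1,1)$. The same is true of the series (\ref{fixed}) for almost every real $x$.
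\end{theorem}

The proof, given in Appendix \ref{diverge}, requires no evaluation of high-order coefficients. It uses the positivity of a Borel transform and the way in which the lattice equation propagates complex singularities.

\subsection{Kinks of Arbitrary Amplitude}

For $I=\sin\varphi$, Equation (\ref{jtl}) reads
\begin{equation}
\label{phase}
\varphi=\mathcal N(\varphi):=U^{-2}\Lambda*\sin\varphi,\qquad U^2=\epsilon/\sin^{-1}\epsilon .
\end{equation}
The existence of monotone kinks at finite amplitude is known \cite{herrmann}. What we need is their analytic dependence on $\epsilon$, which follows by Krasnosel'skii's method for concave operators \cite{kras}. Put $\chi(x)=\min(x,1)$. We call an odd solution positive if $c\chi\le\varphi\le\pi/2$ on $x>0$ for some $c>0$.

\begin{theorem}
\label{thA}
For every $0<\epsilon<1$, Equation (\ref{phase}) has exactly one positive odd solution. It is a monotone kink with limiting currents $\pm\epsilon$, and it is real-analytic in $\epsilon$. Hence, at every amplitude below the critical current, the exact current is the analytic continuation of the Borel sum (\ref{borel}).
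\end{theorem}

To prove this, we regard odd functions as functions on $x>0$. On them, convolution with $\Lambda$ has the nonnegative kernel $\Lambda(x-y)-\Lambda(x+y)$. Let $v$ be odd, bounded, continuous, positive on $x>0$, and bounded away from zero at infinity. Then
\begin{equation}
\label{pos}
\Lambda*v\ge c\chi\quad\text{for some }c>0,
\end{equation}
because $\Lambda*v$ has the same properties and its slope at the origin is $2\int_0^1v\,dy>0$. Note also that bounded odd solutions are Lipschitz, and so are bounded by a multiple of $\chi$.

Take the weak kink of Theorem \ref{thJ} with an amplitude less than $\epsilon$. Since $U$ decreases with the amplitude, its iterates under $\mathcal N$ increase. They are monotone in $x$, uniformly Lipschitz, and bounded by $\sin^{-1}\epsilon$. They therefore converge to a monotone solution, which is positive by Equation (\ref{pos}). Its limit at infinity solves $U^2\varphi=\sin\varphi$, and so equals $\sin^{-1}\epsilon$.

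Let $\varphi_1,\varphi_2$ be positive solutions, and suppose that $\lambda:=\inf(\varphi_1/\varphi_2)<1$. Equation (\ref{pos}) gives
\begin{equation}
\varphi_1\ge\mathcal N(\lambda\varphi_2)=\lambda\varphi_2+U^{-2}\Lambda*\big[\sin(\lambda\varphi_2)-\lambda\sin\varphi_2\big]\ge(\lambda+c)\varphi_2
\end{equation}
with $c>0$, which is a contradiction. Exchanging the two solutions proves uniqueness.

Finally, $\mathcal N$ is analytic on the Banach space of odd continuous functions with the norm $\sup|v/\varphi|$, where $\varphi$ is the kink. Its derivative $\mathcal N'$ at $\varphi$ is a positive operator, and
\begin{equation}
\mathcal N'\varphi=\varphi-U^{-2}\Lambda*(\sin\varphi-\varphi\cos\varphi)\le(1-c)\varphi .
\end{equation}
Thus $\|\mathcal N'\|<1$. The implicit function theorem gives a local analytic branch of solutions. They are positive, so by uniqueness they are the kinks just constructed. This proves Theorem \ref{thA}.

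\section{Conclusions}

We have extended the NLO description of lattice kinks to all orders. In the three models considered, the derivative of the nonlinear travelling coordinate is a series of polynomials in $\tanh\theta$, generated by one recursion. The coefficients grow at most factorially, and the best truncation is exponentially accurate.

For the JTL, perturbation theory contains the whole answer. The Borel sum of the series is an exact travelling wave, and for the sinusoidal relation its analytic continuation covers all subcritical amplitudes, although the series itself diverges. For the KG chains we obtain an approximate wave with an exponentially small residual. The summation argument does not apply to them, because their symbol vanishes at the resonant points $p=\pm ik_*$.

We have not proved that the exponents in Theorems \ref{thKG} and \ref{thJ} are optimal, and we have not computed $R$. It remains open whether the integral (\ref{borel}) converges up to the critical current without analytic continuation. The precise growth of the coefficients, and the summability of the corresponding series for JTL solitons, are natural next problems.

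\appendix

\section{The Higher Pseudo-Schwarzian Derivatives}
\label{psd}

Put $Y=\epsilon T$, and regard $w$ as a formal series in $Y^2$ and $\epsilon^2$ without a constant term. In all three models
\begin{equation}
\label{deriv}
\partial_x=(\epsilon^2-Y^2)(1+w)\,\partial_Y,\qquad
\lambda:=\frac{u''}{u'}=-\nu Y(1+w)+(\epsilon^2-Y^2)\,\partial_Yw,
\end{equation}
and $u^{(l+1)}/u'=(\partial_x+\lambda)^l\,1$. Both $\partial_x$ and multiplication by $\lambda$ raise the total degree in $(Y,\epsilon)$ and reverse the parity in $Y$. Hence $\mathcal S_m$ is a series in $Y^2$ and $\epsilon^2$ that begins at degree $2m-2$. At degree $2j$, Equation (\ref{first}) therefore expresses the part of $w$ of degree $2j$ through parts of lower degree. This part is $\epsilon^{2j}P_j(Y/\epsilon)$, which proves the statement made at Equation (\ref{series}). Differentiating Equation (\ref{first}) shows that the series solves Equation (\ref{tw}) formally.

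For the first two orders we use
\begin{equation}
\mathcal S_2=\lambda'+\tfrac12\lambda^2,\qquad
\mathcal S_3=\lambda'''+3\lambda\lambda''+\tfrac72(\lambda')^2+4\lambda^2\lambda'+\tfrac12\lambda^4 .
\end{equation}
Write $P_1=c_0+c_1S$, $\mathcal S_2=\epsilon^2s_0+\epsilon^4s_1+\dots$, and $\mathcal S_3=\epsilon^4s_2+\dots$. Equation (\ref{deriv}) gives
\begin{subequations}
\begin{align}
s_0&=\tfrac12\big[\nu^2-\nu(\nu+2)S\big],\\
s_1&=\nu^2c_0+(\nu+2)\big[(\nu+2)c_1-\nu c_0\big]S-(\nu^2+6\nu+6)c_1S^2,
\end{align}
\end{subequations}
with $s_2=8-80S+90S^2$ for $\nu=2$ and $s_2=\frac12-15S+20S^2$ for $\nu=1$. If $\sigma=\epsilon^2\sigma_1+\epsilon^4\sigma_2+\dots$, then
\begin{equation}
P_1=\tfrac12\sigma_1-A_2s_0,\qquad
P_2=\tfrac12\sigma_2-\tfrac12P_1^2-2A_2P_1s_0-A_2s_1-A_3s_2 .
\end{equation}
These are the formulas used in the main text. Equation (\ref{sigsin}) follows from
\begin{equation}
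1+\sigma=U^2\Big[1+\tfrac{3}{10}(I^2+2\epsilon^2)+\tfrac{15}{112}(I^4+2I^2\epsilon^2+3\epsilon^4)+\dots\Big],\qquad
U^2=1-\tfrac16\epsilon^2-\tfrac{17}{360}\epsilon^4+\dots .
\end{equation}

\section{An Exact First-Order Equation}
\label{exact}

We now replace Equation (\ref{first}) by an integral equation without derivatives of $w$. We need the following property of the symbol:
\begin{quote}
(H) The function $\widehat G(p):=1/\A(p)-1/p^2$ is holomorphic in a strip $|\mathrm{Re}\,p|<\eta_*$, and equals $g_0+O(|p|^{-2})$ at infinity in every narrower strip.
\end{quote}
For the JTL this holds with $g_0=-1/12$.

For the KG chains we replace $\A(p)$ by
\begin{equation}
-\A(ip)=\frac{4\sin^2(p/2)-U^2p^2}{1-U^2}.
\end{equation}
This multiplies $A_m$ by $(-1)^{m-1}$. Since $\sigma=0$, it is equivalent to $\epsilon\to i\epsilon$ in Equation (\ref{first}), and it only multiplies $P_j$ by $(-1)^j$. For $p=p_1+ip_2\ne0$ with $|p_1|<k_*$,
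\begin{equation}
|2\sin(p/2)|^2=4\sin^2(p_1/2)+4\sinh^2(p_2/2)>U^2|p|^2 .
\end{equation}
So the new symbol satisfies (H) with $\eta_*=k_*$ and $g_0=0$. It is used only to bound the $P_j$.

Under (H), $\widehat G(\partial_x)$ is convolution with a real even measure $dG=[g_0\delta(y)+G_1(y)]dy$. By Plancherel's theorem on vertical lines, $e^{\eta|y|}G_1$ and $e^{\eta|y|}G_1'$ are square integrable for every $\eta<\eta_*$, and therefore also integrable. For $F=V'(u)$ define
\begin{subequations}
\begin{align}
z&:=u-G*F,\\
\mathcal B(x)&:=-g_0F(x)^2+2\int_0^\infty G_1'(y)\int_0^yF(x+t)F(x+t-y)\,dt\,dy\nonumber\\
&=:\iint F(x+y_1)F(x+y_2)\,d\beta(y_1,y_2).
\end{align}
\end{subequations}
In the double integral $|y_1|+|y_2|=y$, so $e^{\eta(|y_1|+|y_2|)}$ is integrable against $|d\beta|$. Since $G_1'$ is odd, differentiation gives $\mathcal B'=-2F\,(G*F)'$. Thus, for any $u$,
\begin{equation}
\label{ident}
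\big[2V(u)+\mathcal B\big]'=2Fz' .
\end{equation}
Equation (\ref{tw}) corresponds to $z''=F$, and its first integral is
\begin{equation}
\label{energy}
(z')^2=2V(u)+\mathcal B .
\end{equation}

Put $q=V'(u)/W$ and $r=V''(u)$. For the KG chains $q=-\nu Y$ and $r=\nu(\nu+1)Y^2-\nu\epsilon^2$; for the JTL $Y=I$. In all cases $q$, $r$, and $\sigma$ are holomorphic functions of $(Y,\epsilon)$ near the origin. The function $q$ is odd in $Y$ and vanishes at the origin, while $r$ and $\sigma$ are even in $Y$ and vanish to second order.

Given a function $w(x)$ and the value $T_0=T(0)$, Equation (\ref{ansatz}) determines
\begin{subequations}
\label{XYE}
\begin{align}
Y(x)&=\epsilon\,\frac{T_0\cosh\epsilon X+\sinh\epsilon X}{\cosh\epsilon X+T_0\sinh\epsilon X},\qquad X(x):=x+\int_0^xw\,dy,\\
E(x,y)&:=\frac{W(x+y)}{W(x)}=\exp\Big[-\nu\int_x^{x+y}Y(1+w)\,dt\Big].
\end{align}
\end{subequations}
Dividing $u'=z'+G*(ru')$ by $W$ and using Equation (\ref{energy}), we arrive at $w=\T w$, where
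\begin{align}
\label{map}
(\T w)(x):={}&\Big[1+\sigma(x)+\iint q(x+y_1)q(x+y_2)E(x,y_1)E(x,y_2)\,d\beta\Big]^{1/2}-1\nonumber\\
&+\int r(x+y)E(x,y)\big[1+w(x+y)\big]\,dG(y).
\end{align}

Let $\T_L$ be the same map on continuous functions on $[-L,L]$, with the integrations restricted to arguments in this interval, and put $\T_\infty=\T$. Fix $0<\mu<\eta_*$ and use the norm $\|w\|=\sup e^{-\mu|x|}|w(x)|$. We call $w$ admissible if $|w|\le1/2$ and $|Y|+|\epsilon|\le\delta$ on its whole interval.

\begin{lemma}
\label{contr}
If $\delta$ is small enough, the following hold for admissible functions, uniformly in $L\le\infty$.

(a) If $|Y(x)|+|\epsilon|\le\rho(x)$ and $\rho(x+y)\le(1+|y|)\rho(x)$, then $|\T_Lw(x)|\le C\rho(x)^2$.

(b) On a convex set of admissible functions, $\|\T_Lw_1-\T_Lw_2\|\le\frac12\|w_1-w_2\|$.

(c) For $L<L'\le\infty$ and $|x|\le L$, $|\T_{L'}w(x)-\T_Lw(x)|\le Ce^{-\mu(L-|x|)}$.
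\end{lemma}

\emph{Proof.} We have $|E(x,y)|\le e^{3\delta|y|}$, and we take $\mu+3\delta<\eta_*$. For small $\delta$ the radicand in Equation (\ref{map}) is close to one. Statement (a) follows from the orders of vanishing of $q$, $r$, and $\sigma$. In (c) only $|y|\ge L-|x|$, or $|y_1|+|y_2|\ge L-|x|$, contributes, and the decay of the kernels gives the bound.

For (b), consider a variation $\dot w$ with $\|\dot w\|=1$. Then $|\dot X|\le e^{\mu|x|}/\mu$ and $\dot Y=(\epsilon^2-Y^2)\dot X$. Consequently
\begin{equation}
|\dot q|+|\dot r|+|\dot\sigma|\le C\delta^2e^{\mu|x|},\qquad
|\dot E(x,y)|\le C\delta\,|y|\,e^{\mu|x|+(\mu+3\delta)|y|}.
\end{equation}
Insertion into Equation (\ref{map}) bounds the norm of the variation of $\T_Lw$ by $C\delta^2$. Integration along the segment from $w_1$ to $w_2$ completes the proof.

We also need the formal version of Equation (\ref{map}). Solve Equations (\ref{ansatz}) and (\ref{series}) with $T(0)=T_0$ in powers of $\epsilon$. This gives a series $\bar w(x)$ whose coefficients are polynomials in $x$ and $T_0$. On polynomials, convolution with $G$ acts as the Taylor series of $\widehat G(\partial_x)$, so $z''=F$ holds formally.

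By Equation (\ref{ident}), the difference of the two sides of Equation (\ref{energy}) is then independent of $x$. This difference is also $W^2$ times a series whose coefficients are polynomials in $T$. Its lowest nonzero coefficient would be a constant of the form $\sech^{2\nu}\theta$ times a polynomial in $\tanh\theta$, which is impossible. Hence the difference vanishes, and $\bar w=\T\bar w$ order by order.

\section{Factorial Bounds}
\label{bounds}

Given $b<\pi\eta_*/2$, choose $c<\pi/2$ and $\mu<\eta_*$ with $b<c\mu$. Choose also $0<w_0\le1/2$ with $c(1+w_0)<\pi/2$. The function $\cosh\zeta+T_0\sinh\zeta$ has no zeros for $|\zeta|\le c(1+w_0)$ and $T_0\in[-1,1]$. It is therefore bounded away from zero for $T_0$ in a complex neighbourhood $\mathcal U$ of $[-1,1]$.

Let $T_0\in\mathcal U$, let $\epsilon$ be complex with $|\epsilon|\le c/L$, and let $|w|\le w_0$ on $[-L,L]$. Equation (\ref{XYE}) gives $|Y|\le C/L$. By Lemma \ref{contr}, for integers $L\ge L_0$ with $L_0$ large, $\T_L$ is a contraction of the set $|w|\le w_0$. Its fixed point $w_L$ is holomorphic in $\epsilon$, being a uniform limit of holomorphic iterates.

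Suppose that $w$ is an admissible fixed point of $\T_{L'}$, with $L<L'\le\infty$, the same $\epsilon$ and $T_0$, and $|w|\le w_0$. Parts (b) and (c) of Lemma \ref{contr} give $\|w-w_L\|\le Ce^{-\mu L}+\frac12\|w-w_L\|$ on $[-L,L]$. Thus
\begin{equation}
\label{close}
|w(x)-w_L(x)|\le Ce^{-\mu(L-|x|)},\qquad |x|\le L .
\end{equation}
In particular, this holds for $w=w_{L+1}$ when $|\epsilon|\le c/(L+1)$.

The Taylor coefficients of $w_L(x)$ in $\epsilon$ converge to those of $\bar w(x)$. Indeed, every occurrence of $w$ in Equation (\ref{map}) comes with a positive power of $\epsilon$. So each coefficient is a finite sum of products of integrals involving only lower coefficients. By induction, it is bounded by a polynomial in $|x|$ uniformly in $L$, and dominated convergence gives the limit.

These facts yield factorial bounds through the following elementary lemma.

\begin{lemma}
\label{tele}
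Let $h_L(\epsilon)$, $L\ge L_0$, be holomorphic in the discs $|\epsilon|\le c/L$. Suppose that $|h_{L_0}|\le M$ and that $|h_{L+1}-h_L|\le Me^{-\mu L}$ on the smaller disc. Then the Taylor coefficients of $h_L$ have limits $a_m$, and $|a_m|\le CM\,m!\,b^{-m}$ for $b<c\mu$.

Suppose also that, for some $\epsilon$, a number $H$ satisfies $|H|\le M$ and $|H-h_L(\epsilon)|\le Me^{-\mu L}$ whenever $L_0\le L\le c/|\epsilon|$. Then for all $N$
\begin{equation}
\Big|H-\sum_{m<N}a_m\epsilon^m\Big|\le CM\,N!\,(|\epsilon|/b)^N ,
\end{equation}
where $C$ depends only on $b$, $c$, $\mu$, and $L_0$.
\end{lemma}

\emph{Proof.} Put $d_{L_0}=h_{L_0}$ and $d_L=h_L-h_{L-1}$. By Cauchy's inequality, the $m$th coefficient of $d_L$ is at most $CMe^{-\mu L}(L/c)^m$. For $b/c<\mu'<\mu$ we have $L^m\le m!\,e^{\mu'L}/(\mu')^m$, and hence
\begin{equation}
\label{sum}
(m+1)\sum_Le^{-\mu L}(L/c)^m\le C\,m!\,b^{-m}.
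\end{equation}
This proves the first statement.

For the second, put $e_L=CM(N+1)e^{-\mu L}(L|\epsilon|/c)^N$. If $L\le c/|\epsilon|$, then by Schwarz's lemma $d_L(\epsilon)$ differs from its Taylor polynomial of degree $N-1$ by at most $e_L$. If $L>c/|\epsilon|$, the Taylor polynomial itself is at most $e_L$. Finally, $H-\sum_{L\le c/|\epsilon|}d_L(\epsilon)$ is at most $e_{L_1}$, where $L_1\ge L_0$ is the first index exceeding $c/|\epsilon|$. Summation by Equation (\ref{sum}) completes the proof.

Applying Lemma \ref{tele} to $h_L=w_L(0)$, we obtain the bound (\ref{gevrey}) for all three models and for all $T\in\mathcal U$.

We can now finish the proof of Theorem \ref{thKG}, returning to the original KG symbol. Use the bound (\ref{gevrey}) with some $b_1\in(b,\pi k_*/2)$. Let $N=\lfloor b/(2\epsilon)\rfloor$, and let $\epsilon'$ be complex with $|\epsilon'|\le e\epsilon$. Stirling's formula gives, for $j\le N$ and $T\in\mathcal U$,
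\begin{equation}
|\epsilon'|^{2j}|P_j(T)|\le C\sqrt j\,(2j\epsilon/b_1)^{2j}\le C\epsilon^2j^{5/2}(b/b_1)^{2j}.
\end{equation}
So the truncated sum is $O(\epsilon^2)$ on $\mathcal U$.

Solve the differential equation in (\ref{trunc}) on $|x|\le1$, with $\epsilon'$ in place of $\epsilon$ and an arbitrary real initial value $\theta_0$. The solution stays within $O(\epsilon)$ of $\theta_0$. Hence $u_N'$, $u_N''$, and $V'(u_N)$ are $O(\sech^\nu\theta_0)$, and so is the residual of Equation (\ref{tw}) at $x=0$. The residual is holomorphic in $\epsilon'$ and, by Appendix \ref{psd}, vanishes at $\epsilon'=0$ to order at least $2N+2$. At $\epsilon'=\epsilon$, Schwarz's lemma supplies the factor $e^{-2N-2}\le e^{-b/\epsilon}$. This is Equation (\ref{resid}).

Lastly, let $v_n=\phi_n-u_N(Ut/h-n)$ and
\begin{equation}
\mathcal E^2=\sum_n\big[\dot v_n^2+h^{-2}(v_{n+1}-v_n)^2+v_n^2\big].
\end{equation}
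The residual of Equation (\ref{chain}) is $\epsilon^{-2}$ times that of Equation (\ref{tw}), up to sign. While $\mathcal E\le1$, we therefore have $|\dot{\mathcal E}|\le C\mathcal E+C\epsilon^{-5/2}e^{-b/\epsilon}$. Since $\mathcal E(0)=0$, Gronwall's inequality gives the last statement of the theorem.

\section{JTL Kinks of Complex Amplitude}
\label{complex}

We use the theorem of Nevanlinna in the form given by Sokal \cite{sokal}. Let $f$ be holomorphic in the disc
\begin{equation}
\Omega_R:=\{\epsilon:\ \mathrm{Re}(1/\epsilon)>R\},
\end{equation}
and let $|f(\epsilon)-\sum_{m<N}a_m\epsilon^m|\le M\,N!\,(|\epsilon|/b)^N$ for all $N$ and all $\epsilon\in\Omega_R$. Then $B(s)=\sum a_ms^m/m!$ converges for $|s|<b$ and continues analytically to all points at distance less than $b$ from the positive axis. Moreover, $f(\epsilon)=\epsilon^{-1}\int_0^\infty e^{-s/\epsilon}B(s)\,ds$ in $\Omega_R$.

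We must therefore solve $w=\T w$ on the whole line for all $\epsilon\in\Omega_R$. Take $T_0=0$, so that $Y=\epsilon\tanh\epsilon X$. The poles of this function are $X_m=i\pi(m+\frac12)/\epsilon$, and for $\epsilon\in\Omega_R$
\begin{equation}
\label{poles}
|\mathrm{Im}\,X_m|\ge R\,|\epsilon X_m|\ge R,\qquad |\epsilon|<1/R .
\end{equation}
Let $d(x)\ge R$ be the distance from a real point $x$ to the nearest pole $X_m$. Then $|\epsilon x|\le|\epsilon X_m|+|\epsilon|d\le2d/R$, and for $R\ge6$
\begin{equation}
\label{room}
1+|\epsilon x|\le3d(x)/R\le d(x)/2 .
\end{equation}

Let $\mathcal K$ be the set of even continuous functions satisfying
\begin{equation}
|w|\le w_0,\qquad \int_0^x|w|\,dy\le1+|\epsilon|x\quad(x\ge0).
\end{equation}
It is convex and complete in the norm $\|\cdot\|$. For $w\in\mathcal K$, Equation (\ref{room}) gives $|X(x)-x|\le d(x)/2$, so $X(x)$ is at least $d(x)/2$ away from every pole. Now $|\tanh\zeta|$ is bounded by a constant times one plus the inverse distance from $\zeta$ to its poles. Hence
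\begin{equation}
|Y(x)|+|\epsilon|\le\rho(x):=C\Big[|\epsilon|+\frac1{d(x)}\Big]\le\frac{2C}{R}.
\end{equation}
For large $R$, all of $\mathcal K$ is admissible. Since $d\ge1$ and $|d(x+y)-d(x)|\le|y|$, we also have $\rho(x+y)\le(1+|y|)\rho(x)$. Lemma \ref{contr}(a) then gives $|\T w|\le C\rho^2$.

Next we integrate $\rho^2$ over $[0,x]$. Where $d\ge1/|\epsilon|$, we have $\rho^2\le C|\epsilon|/R$. Elsewhere $\rho^2\le C/d^2$, and the nearest pole satisfies $|X_m|\le x+1/|\epsilon|$. There are at most $C(1+|\epsilon|x)$ such poles. By Equation (\ref{poles}), each contributes at most $\int_{\mathbb R}|y-X_m|^{-2}dy\le\pi/R$. Therefore
\begin{equation}
|\T w|\le\frac{C}{R^2},\qquad \int_0^x|\T w|\,dy\le\frac CR\,(1+|\epsilon|x).
\end{equation}

The map $\T$ preserves evenness, because $G$ is even and $\beta$ is invariant under $(y_1,y_2)\to(-y_2,-y_1)$. So for large $R$ it maps $\mathcal K$ into itself, and it is a contraction by Lemma \ref{contr}(b). The iterates starting from $w=0$ are holomorphic in $\epsilon$ and converge uniformly on $\Omega_R$ for each $x$. Thus $I(x;\epsilon):=\epsilon\tanh\epsilon X(x)$ is bounded and holomorphic in $\Omega_R$.

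For real $\epsilon$ the fixed point is real and $|w|\le1/2$, so $I$ is odd and increases from $-\epsilon$ to $\epsilon$. Let us check that it solves the lattice equation. Equation (\ref{map}) says that $z'$ is $W$ times the square root appearing there. Hence $z'\neq0$ and Equation (\ref{energy}) holds. Differentiating it and using Equation (\ref{ident}), we get $z''=F$. For the JTL, both $\A(p)$ and $\A(p)/p^2$ are symbols of convolutions with compactly supported measures. Therefore
\begin{equation}
\A(\partial_x)I=\A(\partial_x)(z+G*F)=\big[\A/p^2+\A\widehat G\big](\partial_x)F=F,
\end{equation}
which is Equation (\ref{jtl}).

To prove (i), fix a real point $x_0$. The function $w(x_0+\cdot)$ is an admissible fixed point of $\T$ with $T_0=\tanh\theta(x_0)$. Equation (\ref{close}) at $x=0$ allows us to apply Lemma \ref{tele} with $H=w(x_0)$, uniformly in $x_0$. This gives Equation (\ref{remain}).

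For $N=\lfloor b/(2\epsilon)\rfloor$, the right-hand side of Equation (\ref{remain}) is at most $\Delta=C\epsilon^{-1/2}e^{-b/\epsilon}$. After increasing $R$, we may assume that both $\theta'$ and $\theta_N'$ lie between $\epsilon/2$ and $3\epsilon/2$. The inverse functions of $\theta(x)$ and $\theta_N(x)$ then differ by at most $C\Delta|\theta|/\epsilon$, so $|\theta-\theta_N|\le C\Delta\epsilon|x|$. It follows that $|\tanh\theta-\tanh\theta_N|\le C\Delta\epsilon|x|e^{-\epsilon|x|}\le C\Delta$, which proves (ii).

For (iii), fix $x$ and take $T_0=0$. For $L\ge\max(L_0,|x|)$ let $h_L(\epsilon)$ be the value $Y(x)$ computed from $w_L$. Its Taylor coefficients converge to those of the series (\ref{fixed}). Integrating Equation (\ref{close}), we obtain
\begin{equation}
|h_{L+1}-h_L|\le M(x)e^{-\mu L},\qquad |I(x;\epsilon)-h_L(\epsilon)|\le M(x)e^{-\mu L}.
\end{equation}
The first inequality holds for $|\epsilon|\le c/(L+1)$, and the second for $\epsilon\in\Omega_R$ with $|\epsilon|\le c/L$. Lemma \ref{tele} now gives the hypothesis of Nevanlinna's theorem throughout $\Omega_R$, and Equation (\ref{borel}) follows. The function $B$ is even in $s$ and does not depend on $b$, so it is analytic in the whole strip $|\mathrm{Im}\,s|<b_*$. This completes the proof of Theorem \ref{thJ}.

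\section{Proof of Divergence}
\label{diverge}

Let $I=\sin\varphi$, and let $\gamma_j$ be the coefficient of $T^{2j}$ in $P_j$. We first show that $\sum\gamma_jY^{2j}$ diverges for all $Y\ne0$. Suppose that it does not. At $\epsilon=0$ and fixed $Y=I$, Equation (\ref{deriv}) becomes
\begin{equation}
\frac{dI}{dx}=-I^2\Big[1+\sum_{j\ge1}\gamma_jI^{2j}\Big].
\end{equation}
The bracket is even, so integration produces no logarithm. There is thus an odd solution $I=1/x+\dots$ that is holomorphic near $x=\infty$. By Appendix \ref{psd} it satisfies Equation (\ref{jtl}) with $U=1$ as a series in $1/x$, and hence as a function.

Put $J(y)=iI(iy)$ and $\psi(y)=i\sin^{-1}I(iy)$. Both have Laurent series $1/y+\dots$ with real coefficients, and
\begin{equation}
\label{inner}
J=\sinh\psi,\qquad \psi''(y)=2J(y)-J(y+i)-J(y-i).
\end{equation}

\emph{Positivity.} Write $J(y)=\int_0^\infty e^{-ky}\widehat J(k)\,dk$, and similarly for $\psi$. The functions $\widehat J$ and $\widehat\psi$ are entire, of exponential type, real on the real axis, and equal to one at $k=0$. Equation (\ref{inner}) gives
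\begin{equation}
\label{hat}
k^2\widehat\psi=4\sin^2(k/2)\,\widehat J,\qquad
\widehat J-\widehat\psi=\sum_{l\ge1}\frac{\widehat\psi^{*(2l+1)}}{(2l+1)!},
\end{equation}
where the powers are convolution powers on $[0,k]$. At a first positive zero of $\widehat J$, the left-hand side of the second equation would vanish and the right-hand side would be positive. Hence $\widehat J>0$ and $\widehat\psi\ge0$ on $k\ge0$.

Let $y_0$ be the abscissa of convergence of the integral for $\psi$. It is finite, because a nonzero function vanishing at infinity is not entire. By Equation (\ref{hat}), the integral for $J$ also converges for $\mathrm{Re}\,y>y_0$. By Landau's theorem, the abscissa of convergence of the Laplace transform of a nonnegative function is a singular point \cite{widder}. So $\psi$ is singular at $y_0$.

\emph{Form of the singularities.} For integer $n$ and small $\zeta>0$, put $J_n(\zeta)=J(y_0+in+\zeta)$, and define $\psi_n$ likewise. For large $|n|$ these functions are regular at $\zeta=0$.

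Suppose that $J_n$ and $J_{n+1}$ are convergent Puiseux series, that is, Laurent series in a root of $\zeta$ with finitely many negative powers. Then so is $e^{\psi_n}$, which solves a quadratic equation with coefficient $J_n$. Therefore
\begin{equation}
\psi_n=-m_n\ln\zeta+\chi_n(\zeta),\qquad \psi_n''=m_n\zeta^{-2}+\chi_n'',
\end{equation}
where $m_n$ is rational and $\chi_n$ is a Puiseux series with nonnegative exponents. The series $\chi_n''$ has only exponents greater than $-2$ and has no term in $\zeta^{-1}$.

We now use $J_{n-1}=2J_n-J_{n+1}-\psi_n''$ and induction downwards in $n$. It shows that every $J_n$ is a Puiseux series with no exponent below $-2$ and no term in $\zeta^{-1}$. If $m_n\ne0$, the leading power of $J_n=\sinh\psi_n$ is $\zeta^{-|m_n|}$. Denoting by $c_n$ the coefficient of $\zeta^{-2}$ in $J_n$, we conclude that
\begin{equation}
\label{rules}
|m_n|\ne1,\qquad c_n\ne0\ \Leftrightarrow\ |m_n|=2,\qquad m_n=2c_n-c_{n+1}-c_{n-1}.
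\end{equation}
The sequences $m_n=\lim\zeta^2\psi_n''$ and $c_n=\lim\zeta^2J_n$ have finite support. They are also positive definite, because $\widehat\psi$ and $\widehat J$ are nonnegative.

\emph{The case $m_0\ne0$.} The sequence $c_n$ is then not identically zero, so $c_0>0$ and $m_0=2$. The $m_n$ are the Fourier coefficients of a nonzero nonnegative trigonometric polynomial, so $|m_n|<m_0$ for $n\ne0$. Equation (\ref{rules}) gives $c_n=0$ for $n\ne0$, then $c_0=1$, and then $m_1=-1$. This contradicts $|m_1|\ne1$.

\emph{The case $m_0=0$.} Since $\psi$ is singular at $y_0$, the series $\psi_0$ has a smallest noninteger exponent $\alpha>0$. All noninteger exponents of $J_0=\sinh\psi_0$ are at least $\alpha$. For an integer $l>\alpha$, the derivative $\psi_0^{(l+2)}$ is of exact order $\zeta^{\alpha-l-2}$, while $J_0^{(l)}=O(\zeta^{\alpha-l})$. But the first relation in (\ref{hat}) and positivity give $|\psi_0^{(l+2)}|\le4|J_0^{(l)}|$, which is again a contradiction.

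We have proved that $|\gamma_j|^{1/j}$ is unbounded. To pass to Theorem \ref{thD}, we use the Remez inequality \cite{remez}. A polynomial of degree $l$ bounded by one on a subset $Z$ of an interval of length $\ell$ is bounded by $(4\ell/|Z|)^l$ on the whole interval. Consequently, if polynomials of degree at most $2j$ are bounded by $M^j$ on a fixed set of positive measure, all their coefficients are bounded by $M_1^j$ for some $M_1$.

If the series (\ref{series}) had a positive radius of convergence on a set of $T$ of positive measure, then $|P_j|\le M^j$ on a subset of positive measure, for some $M$. This would give $|\gamma_j|\le M_1^j$, which is false.

If the series (\ref{fixed}) had a positive radius of convergence on a set of $x$ of positive measure, the coefficients of $Q_j$ would likewise be bounded by $M_1^j$. With $\xi=\epsilon x$, the series $T=\sum\epsilon^{2j-1}Q_j(\xi/\epsilon)=\xi+\dots$ would then converge near the origin in $(\xi,\epsilon)$. Inverting it would make $w=\partial_\xi T/(1-T^2)-1$ a convergent series in $(T,\epsilon)$. The series (\ref{series}) would then have a positive radius of convergence for all $T$ in an interval, which has just been excluded. This proves Theorem \ref{thD}.

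\end{document}
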